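\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sk}{\mathrm{Sk}}
\newcommand{\chr}{\mathrm{Char}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\e}{\mathbf{e}}
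\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Hecke deformations and parabolic characters]{The Brumfiel--Hilden conjecture, Hecke deformations and parabolic characters of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest and Samuelson conjectured that a double affine Hecke algebra with parameters $q,t_1,t_2$ acts, through its Dunkl embedding, on the Kauffman bracket skein module of every knot complement. They related the case $q=-1$ to a conjecture of Brumfiel and Hilden, which they verified for several families of knots. We prove the Brumfiel--Hilden conjecture for all knots, and deduce the Berest--Samuelson conjecture at $q=-1$ for all knots, with no technical hypothesis. We then show that the Berest--Samuelson conjecture is false for generic $q$. It fails whenever the knot has an isolated nontrivial parabolic character taking the value $+2$ on the longitude. This covers all torus knots which are not two-bridge, and infinitely many hyperbolic pretzel knots. Under a finiteness assumption there is no other obstruction, and we obtain the conjecture for all two-bridge knots.
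\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and motivation}

Let $K\subset S^3$ be a knot with exterior $M$, group $\pi$, meridian $m$ and preferred longitude $l$. Many invariants of $K$, such as the $A$-polynomial \cite{CCG94}, are read off from the restriction map
\[
\alpha:\chr(M)\to\chr(\T)
\]
between the $\SL_2(\C)$ character schemes of $M$ and of its boundary torus $\T$. Skein theory quantizes this map by making the Kauffman bracket skein module of $M$ a module over the skein algebra of $\T$. The latter is the member $t=(1,1)$ of a family $\SH_{q,t}$, $t=(t_1,t_2)$, of spherical double affine Hecke algebras. The Dunkl embedding places every member of the family inside one localization of the skein algebra, so $\SH_{q,t}$ acts on a localization of the skein module. Berest and Samuelson predicted that the denominators always cancel.

\begin{conjecture}[{\cite{BS16}}]\label{conj_BS}
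For every knot and every $t$, the skein module of $M$ embeds in its localization and is preserved by the double affine Hecke algebra.
\end{conjecture}

The precise formulation is recalled in Section \ref{sec_conj}. At $q=-1$ the algebra $\SH_{-1,t}$ is the coordinate ring of an affine cubic surface $X_t$, and the Dunkl embedding is a rational map $\chr(\T)\dashrightarrow X_t$. Following \cite{BS18}, \emph{Conjecture \ref{conj_BS} at $q=-1$} is the assertion that the composite of this map with $\alpha$ extends to a morphism of schemes. In \cite{BS18} this was deduced, under an injectivity hypothesis, from an older conjecture. Let $H[\pi]$ be the quotient of $\C[\pi]$ in which all elements $g+g^{-1}$ are made central, and let $H^+[\pi]$ be the subalgebra that they generate.

\begin{conjecture}[{\cite[p.~122]{BH95}}]\label{conj_BH}
The longitude lies in the subalgebra of $H[\pi]$ generated by $H^+[\pi]$ and $m^{\pm1}$.
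\end{conjecture}

The main theorem of \cite{BS18} establishes Conjecture \ref{conj_BH} for torus knots, two-bridge knots, the $(-2,3,2n+1)$ pretzel knots with $n\le 20$, and connected sums of these. Further cases at $q=-1$ were checked by computer in \cite{Gal18}. For generic $q$, Conjecture \ref{conj_BS} was proved in \cite{BS16} for the unknot, the figure eight knot and the $(2,2p+1)$ torus knots, and conditionally for two-bridge knots. Additional evidence is given in \cite{BGS19}.

Our first two results settle the classical questions.

\begin{theorem}\label{thm_BH}
For every knot, the centralizer of $m$ in $H[\pi]$ is a free $H^+[\pi]$-module with basis $1,m$. In particular, Conjecture \ref{conj_BH} is true.
\end{theorem}

\begin{theorem}\label{thm_classical}
Conjecture \ref{conj_BS} at $q=-1$ is true for every knot: the restriction map deforms to a canonical family of morphisms $\alpha_t:\chr(M)\to X_t$.
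\end{theorem}

The quantum case behaves differently. Call a character $\chi$ of $\pi$ \emph{parabolic} if $\chi(m)=2$. Then $\chi(l)=\pm2$, and the sign is known as the obstruction class (see \cite{CKKY26}). Call $\chi$ \emph{positive} if it is parabolic, is not the trivial character, and satisfies $\chi(l)=+2$.

\begin{theorem}\label{thm_false}
Suppose that $K$ has a positive character which is isolated among parabolic characters. Then Conjecture \ref{conj_BS} fails for $K$, both over $\C(q)$ and at every transcendental $q\in\C$. More precisely, unless $t_1^2=t_2^2=1$, the deformed longitude $y_t\in\SH_{q,t}$ takes the empty link out of the image of the skein module in its localization.
\end{theorem}

We verify the hypothesis by hand for all $(a,b)$ torus knots with $a,b\geq3$ and for an infinite family of hyperbolic pretzel knots. According to the computations of Cho, Kim, Kim and Yoon \cite{CKKY26}, it holds for at least $2460$ of the $2977$ prime knots with at most $12$ crossings. There is also a converse. Write $x$ for the meridian acting on the skein module.

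\begin{theorem}\label{thm_criterion}
Suppose that the skein module of $M$ over $\C[q^{\pm1}]$ is finitely generated over $\C[q^{\pm1}][x]$. Then Conjecture \ref{conj_BS} holds for $K$ over $\C(q)$ if and only if $K$ has no positive character.
\end{theorem}

\begin{theorem}\label{thm_twobridge}
Conjecture \ref{conj_BS} holds for all two-bridge knots, over $\C(q)$ and at every $q\in\C^*$ with $q^4\neq1$.
\end{theorem}

Theorem \ref{thm_BH} is proved locally on the character scheme. Where the meridian is not scalar, it reflects the classical fact that the centralizer of a regular matrix consists of polynomials in that matrix. Near the two remaining characters only nilpotent quotients of $\pi$ are visible, and these are cyclic. For general $q$, Conjecture \ref{conj_BS} requires a certain involution to be the identity. We compute the limit of this involution as $q\to-1$, and find the value $-\frac12\chi(l)$ at a nontrivial parabolic character $\chi$.

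Several of our tools have precedents. The first-order behavior of skein modules at $q=-1$ was studied by March\'e \cite{Mar15}. Treating a Heegaard splitting as a tensor product of deformation quantization modules is the approach of Gunningham, Jordan and Safronov \cite{GJS23}. Localization of this tensor product at an irreducible character was used, for closed manifolds at roots of unity, in \cite{FFK24}.

Section \ref{sec_background} fixes notation and reduces Conjecture \ref{conj_BS} to a divisibility statement. Theorems \ref{thm_BH} and \ref{thm_classical} are proved in Section \ref{sec_BH}. The involution is studied in Section \ref{sec_involution}, and Section \ref{sec_local} completes the proofs of Theorems \ref{thm_false} and \ref{thm_criterion}. Sections \ref{sec_torus}--\ref{sec_twobridge} treat torus, pretzel and two-bridge knots. In Section \ref{sec_remarks} we disprove the higher rank version of Conjecture \ref{conj_BH} proposed in \cite{BS18}. The Appendix proves a skein identity for arcs on the torus.

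\section{Skein modules and double affine Hecke algebras}\label{sec_background}

In this section we collect the standard facts that we use, and restate Conjecture \ref{conj_BS} in terms of two elements of the skein algebra of the torus.

\subsection{The Kauffman bracket skein module}
We work over the ring
\[
R=\C[q^{\pm1},(q-1)^{-1},(q^2+1)^{-1}],\qquad\text{and put}\qquad h=q-q^{-1}.
\]
Thus $R/hR=\C$, with $q\mapsto-1$. For an $R$-module $V$ we write $V^\circ=V/hV$, and we denote the image of $v\in V$ by $v^\circ$. Let $\sk(N)$ be the Kauffman bracket skein module over $R$ of an oriented $3$-manifold $N$. For a surface $\Sigma$ we write $\sk(\Sigma)$ for the algebra $\sk(\Sigma\times[0,1])$. Representation and character schemes are not assumed to be reduced. We use the following results.

\begin{enumerate}
\item[(S1)] Sending a link to the product of the functions $-\tr(\gamma)$ over its components $\gamma$ is an isomorphism $\sk(N)^\circ\cong\cO(\chr(N))$ \cite{Bul97,PS00}.
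\item[(S2)] Skein modules of thickened surfaces, and in particular of handlebodies, are free over $R$, and $\sk(S^3)=R\varnothing$. Attaching a $3$-handle does not change the skein module. Attaching a $2$-handle induces a surjection whose kernel is spanned by handle slide relations \cite{Prz99}.
\item[(S3)] Let $A_q$ be generated by $X^{\pm1},Y^{\pm1}$ with $XY=q^2YX$, and let $\Z_2=\{1,s\}$ act by inverting $X$ and $Y$. There is an isomorphism $\sk(\T)\cong A_q^{\Z_2}$ which takes the simple curve $m^al^b$ to
$c_{a,b}=q^{-ab}(X^aY^b+X^{-a}Y^{-b})$ \cite{FG00}.
\end{enumerate}

We put $x=c_{1,0}$, $y=c_{0,1}$, $z=c_{1,1}$. For $\eta=\pm1$ define
\[
\xi_\eta=x-\eta(q+q^{-1}),\qquad \theta_\eta=\eta qz-q^{-1}y,
\]
and abbreviate $\xi=\xi_1$, $\theta=\theta_1$. The rule $c_uc_v=q^{\det(u,v)}c_{u+v}+q^{-\det(u,v)}c_{u-v}$, valid for all $u,v\in\Z^2$, gives
\begin{equation}\label{eq_theta}
\theta\xi=\xi\,(q^{-1}z-qy),\qquad \theta^2-h^2=\xi\,(c_{1,2}-q-q^{-1}).
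\end{equation}
So for any left $\sk(\T)$-module $V$, the element $\theta$ acts on $V/\xi V$, and its square is $h^2$ there.

\subsection{The Dunkl embedding}\label{sec_dunkl}
Let $k$ be either $\C(q)$, or $\C$ with a chosen value $q\in\C^*$, and regard $A_q$ as a $k$-algebra. Put $\cA=A_q\rtimes\Z_2$, $\e=(1+s)/2$ and $r=sY$. Let $\cD$ be the localization of $\cA$ at the nonzero polynomials in $X$. For $t\in(\C^*)^2$ write $\bar t_i=t_i-t_i^{-1}$, and define
\begin{equation}\label{eq_T}
T=t_2r+\frac{q\bar t_2X+\bar t_1}{qX-q^{-1}X^{-1}}(1-r)
 =t_2r+\Big(\bar t_2+\sum_{\eta=\pm1}\frac{\bar t_1+\eta\bar t_2}{2(qX-\eta)}\Big)(1-r).
\end{equation}
The Dunkl embedding identifies the double affine Hecke algebra of type $C^\vee C_1$ with parameters $(q,t_1,t_2,1,1)$ with the subalgebra $\cH_{q,t}\subset\cD$ generated by $X^{\pm1}$, $s$ and $T$. We follow \cite[\S2]{BS18}; in \cite{BS16} the names $t_1,t_2$ are interchanged. With $T'=qT^{-1}X$ we have $T-T^{-1}=\bar t_2$ and $T'-T'^{-1}=\bar t_1$. By the presentation of Oblomkov and Terwilliger recalled in \cite[\S2.3]{BS18}, the spherical subalgebra $\SH_{q,t}=\e\cH_{q,t}\e$ is generated by $x\e$ and
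\begin{equation}\label{eq_generators}
\begin{aligned}
y_t&=(sT+T^{-1}s)\e=\e(2T-\bar t_2)\e,\\
z_t&=(sT'+T'^{-1}s)\e=\e(2T'-\bar t_1)\e.
\end{aligned}
\end{equation}

\subsection{The conjecture of Berest and Samuelson}\label{sec_conj}
Assume $q^4\ne1$, so that $k$ is an $R$-algebra. Set
\[
V=k\otimes_R\sk(M),\qquad \hat V=A_q\otimes_{A_q^{\Z_2}}V,\qquad \hat V^\loc=\cD\otimes_\cA\hat V,
\]
so that $\e\hat V=V$. As formulated in \cite[Conj.~1]{BS16} and \cite{BGS19}, Conjecture \ref{conj_BS} over $k$ says that \emph{the map $\hat V\to\hat V^\loc$ is injective and its image is stable under $\cH_{q,t}$ for all $t$.} Stability implies that $y_t$ preserves the image of $V$. Let $V_\tor$ be the $k[x]$-torsion submodule of $V$.

\begin{lemma}\label{lem_reduction}
\begin{enumerate}
\item If $V_\tor=0$ and $(\theta-h)V\subset\xi V$, then Conjecture \ref{conj_BS} holds over $k$.
\item If $(\bar t_1,\bar t_2)\ne(0,0)$ and $y_t\varnothing$ lies in the image of $V$ in $\hat V^\loc$, then $(\theta-h)\varnothing\in\xi V+V_\tor$.
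\item If $q$ is not a root of unity and $V$ is finitely generated over $k[x]$, then $V_\tor=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two observations. In $\cA/\cA\e\cA$ we have $s=-1$, hence $X^2=1$, and then $X^2Y=q^4YX^2$ forces this quotient to vanish. Write $1=\sum a_i\e b_i$ in $\cA$. The kernel $I$ of $\hat V\to\hat V^\loc$ is an $\cA$-submodule, equal to the $k[x]$-torsion of $\hat V$. Therefore $\e I=V_\tor$ and $I=\sum a_iV_\tor$.

Next, let $\kappa$ be the involution of $V$ which multiplies a link by $-1$ when its class in $H_1(M;\Z/2)$ is nonzero, and fixes it otherwise. It fixes $\varnothing$, preserves $V_\tor$, and satisfies $\kappa\xi_\eta=-\xi_{-\eta}\kappa$ and $\kappa\theta_\eta=\theta_{-\eta}\kappa$. So the divisibility statements in (1) and (2) are equivalent to their analogues for $\xi_{-1},\theta_{-1}$.

(1) We have $I=0$. Fix $\eta$ and put $J=(qX-\eta)\hat V$. Since $r(qX)=(qX)^{-1}r$, we have $rJ\subset J$. Since
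\begin{equation}\label{eq_norm}
(qX-\eta)(qX^{-1}-\eta)=-\eta q\,\xi_\eta,
\end{equation}
we have $\xi_\eta V\subset J$. Modulo $J$, a leftmost factor $X$ may be replaced by $\eta q^{-1}$. For $u\in\hat V$ this gives $(1+s)(qX^{-1}-\eta)u\equiv\eta(q^2-1)u$, so $\hat V=V+J$. For $v\in V$ it gives
\[
\theta_\eta v=\big(\eta XY+\eta X^{-1}Y^{-1}-q^{-1}Y-q^{-1}Y^{-1}\big)v\equiv hY^{-1}v=h\,rv .
\]
The hypothesis now yields $(1-r)V\subset J$, and hence $(1-r)\hat V\subset J$. By \eqref{eq_T}, $T$ preserves $\hat V$.

(2) We have $2\e r\e=y\e$. Using \eqref{eq_norm}, we also find
\begin{align*}
2\e(qX-\eta)^{-1}(1-r)\e
&=\big[(qX-\eta)^{-1}(1-Y^{-1})+(qX^{-1}-\eta)^{-1}(1-Y)\big]\e\\
&=(-\eta q\xi_\eta)^{-1}(qx-2\eta-q^2z+\eta y)\e\\
&=\big[\xi_\eta^{-1}(\theta_\eta-h)-\eta\big]\e .
\end{align*}
Substituting in \eqref{eq_T} and \eqref{eq_generators} gives
\[
y_t=\Big(t_2^{-1}y+\sum_{\eta=\pm1}\frac{\bar t_1+\eta\bar t_2}{2}\,\xi_\eta^{-1}(\theta_\eta-h)\Big)\e .
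\]
Choose $\eta$ with $\bar t_1+\eta\bar t_2\neq0$. Multiply $y_t\varnothing\in V/V_\tor$ by $\xi_1\xi_{-1}$ and reduce modulo $\xi_\eta$. As $\xi_{-\eta}\equiv2\eta(q+q^{-1})\neq0$, we get $(\theta_\eta-h)\varnothing\in\xi_\eta V+V_\tor$.

(3) The space $V_\tor$ is finite dimensional, and so is $I$. Taking determinants of $XY=q^2YX$ on $I$ gives $q^{2\dim I}=1$. Hence $I=0$.
\end{proof}

\section{The Brumfiel--Hilden algebra and the deformed peripheral map}\label{sec_BH}

Write $H=H[\pi]$ and $H^+=H^+[\pi]$. Let $a\mapsto a^*$ be the anti-involution induced by $g\mapsto g^{-1}$, and put $\tr(a)=a+a^*$. Then $H=H^+\oplus H^-$ is the decomposition into eigenspaces of $*$, and $H^+$ is spanned by the elements $\tr(g)$, $g\in\pi$.

Brumfiel and Hilden \cite{BH95} identify $H$ with the algebra of equivariant matrix-valued functions on $\Rep(\pi)$, and $H^+$ with $\cO(\chr(M))$; see also \cite[\S3.1]{BS18}. Under this identification $\tr$ is the matrix trace. By Hilbert's finiteness theorem, $H^+$ is a finitely generated algebra and $H$ is a finite $H^+$-module. We put
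\[
\delta=m-m^{-1}=2m-\tr(m),\qquad\text{so that}\qquad\delta^2=\tr(m)^2-4 .
\]

\subsection{The centralizer of the meridian}
Let $\deg:\pi\to\Z$ be the abelianization, with $\deg m=1$. For $\eta=\pm1$ let $\fm_\eta\subset H^+$ be the maximal ideal of the character $g\mapsto2\eta^{\deg g}$. Recall that $\pi$ is generated by the conjugates of $m$.

\begin{lemma}\label{lem_commuting}
If $u,v\in H^-$ commute, then $\tr(ua)\,v=\tr(va)\,u$ for all $a\in H$.
\end{lemma}

\begin{proof}
Both sides vanish for $a\in H^+$, so assume $a\in H^-$. The product $uv$ is fixed by $*$, hence central. Therefore
\[
\tr(ua)v=uav+auv=uav+uva=u\tr(va).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_ideal}
The ideal $\fm_\eta$ is spanned over $\C$ by the elements $\tr((m-\eta)g)$, $g\in\pi$.
\end{lemma}

\begin{proof}
These elements lie in $\fm_\eta$. Modulo their span we have $\tr(m'^{\pm1}g)\equiv\eta\tr(g)$ for every conjugate $m'$ of $m$, because the trace is invariant under conjugation. By induction on word length, $\tr(g)\equiv2\eta^{\deg g}$ for all $g$. So the span has codimension at most one in $H^+$.
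\end{proof}

\begin{lemma}\label{lem_central}
The map $H\to H[\Z]=\C[m^{\pm1}]$ induced by $\deg$ becomes an isomorphism after localization at $\fm_\eta$.
\end{lemma}

\begin{proof}
Put $\fm=\fm_\eta$. In the finite dimensional algebra $H/\fm H$ the elements $\tilde g=\eta^{\deg g}g$ form a group, and they satisfy $(\tilde g-1)^2=0$. By Kolchin's theorem, applied to the regular representation of this algebra, the group is nilpotent. A nilpotent group is generated by any set which generates its abelianization, so our group is generated by $\tilde m$. Thus $1$ and $m$ span $H/\fm H$.

By Nakayama's lemma, $H_\fm=H^+_\fm+H^+_\fm m$, and so $H_\fm$ is commutative. The kernel of the surjection $H\to\C[m^{\pm1}]$ is the two-sided ideal generated by the elements $ab-ba$. It therefore localizes to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_BH}]
The centralizer of $m$ is stable under $*$, so it equals $H^+\oplus Z$, where $Z=\{v\in H^-: v\delta=\delta v\}$. We must show that the $H^+$-linear map
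\[
\varphi:H^+\to Z,\qquad f\mapsto f\delta,
\]
is bijective. It suffices to check this after localizing at each maximal ideal $\fm\subset H^+$.

Suppose that $b=\tr(\delta a)\notin\fm$ for some $a\in H$. If $f\delta=0$, then $fb=\tr(f\delta a)=0$. If $v\in Z$, then $bv=\tr(va)\delta$ by Lemma \ref{lem_commuting}. So $b$ kills the kernel and the cokernel of $\varphi$, and $\varphi_\fm$ is bijective.

Otherwise $\tr(\delta H)\subset\fm$. Then $\tr(\delta^2)=2(\tr(m)^2-4)$ lies in $\fm$, so $\tr(m)-2\eta\in\fm$ for some $\eta=\pm1$. Hence $\delta\equiv2(m-\eta)$ modulo $\fm H$, and Lemma \ref{lem_ideal} shows that $\fm=\fm_\eta$. By Lemma \ref{lem_central} we may replace $H$ by $\C[m^{\pm1}]$. There the claim is clear, since an antisymmetric Laurent polynomial is uniquely the product of $m-m^{-1}$ and a symmetric one.
\end{proof}

Since $l$ commutes with $m$, we obtain a unique function $\tau\in H^+$ such that
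\begin{equation}\label{eq_tau}
l-l^{-1}=\tau\delta,\qquad\text{that is,}\qquad 2l^{\pm1}=\tr(l)\pm\tau\delta .
\end{equation}

\subsection{The deformed peripheral map}

\begin{proof}[Proof of Theorem \ref{thm_classical}]
Let $q=-1$, and identify $\e\cD\e$ with $\C(X)[Y^{\pm1}]^{\Z_2}$. Put $\delta_X=X-X^{-1}$ and $\omega=(Y-Y^{-1})/\delta_X$. Let $B$ be the subalgebra generated by $x,y,\omega$. It is a domain of dimension two, and its generators satisfy the irreducible equation
\[
y^2-4=\omega^2(x^2-4),
\]
which is therefore a defining relation. Squaring the first equation of \eqref{eq_tau} shows that
\[
x\mapsto-\tr(m),\qquad y\mapsto-\tr(l),\qquad\omega\mapsto\tau
\]
defines a homomorphism $\beta:B\to H^+$. It sends $z=-\frac12(xy+\omega(x^2-4))$ to $-\tr(ml)$, again by \eqref{eq_tau}. So $\beta$ extends $\alpha^*:\cO(\chr(\T))\to H^+$.

The formulas $2X^{\pm1}=x\pm\delta_X$ and $2Y^{\pm1}=y\pm\omega\delta_X$ show that $\C[X^{\pm1},Y^{\pm1}]\subset B\oplus B\delta_X$. Hence the symmetric part of $\delta_X^{-1}f$ lies in $B$ for every Laurent polynomial $f$. Both $T$ and $T'=-(T-\bar t_2)X$ lie in $\delta_X^{-1}\cA$. By \eqref{eq_generators} it follows that $y_t,z_t\in B$, so $\SH_{-1,t}\subset B$.

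Define $\alpha_t^*$ to be the restriction of $\beta$ to $\SH_{-1,t}$. The rings $B$ and $\cO(\chr(\T))$ agree after inverting $x^2-4$. So $\alpha_t$ extends the composite of $\alpha$ with the rational map $\chr(\T)\dashrightarrow X_t$.
\end{proof}

\begin{remark}
The surface $\operatorname{Spec}B$ is the universal centralizer of $\SL_2$; compare \cite{BFM05}. The proof lifts $\alpha$ to this surface, and all the maps $\alpha_t$ factor through that one lift. It does not require $\tr(m)^2-4$ to be a nonzerodivisor in $H^+$.
\end{remark}

\subsection{Parabolic characters}
Let $\cP=H^+/(\tr(m)-2)$ be the coordinate ring of the scheme of parabolic characters. Let $\fa\subset\cP$ be the image of $\fm_1$, so that $\cP=\C\oplus\fa$, and put $\varepsilon=-\frac12\tr(l)\in\cP$. A reducible character factors through $\deg$, so every nontrivial parabolic character is irreducible.

\begin{corollary}\label{cor_parabolic}
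In $\cP$ we have $\varepsilon^2=1$ and $\tr((m-1)l)=0$, and
\[
\tr(\delta l^{-1}g)=-2\varepsilon\tr((m-1)g)\qquad\text{for all }g\in\pi .
\]
If $K$ has no positive character, then $(\varepsilon-1)\fa=0$.
\end{corollary}

\begin{proof}
The identity $\tr(l)^2-4=\tau^2(\tr(m)^2-4)$ gives $\varepsilon^2=1$. Modulo $(\tr(m)-2)H$ we have $\delta\equiv2(m-1)$ and $\delta^2\equiv0$. By \eqref{eq_tau}, $\delta l^{\pm1}\equiv\tr(l)(m-1)$, and the two trace identities follow.

The last claim is local on $\operatorname{Spec}\cP$. By Lemma \ref{lem_central} the local ring of $\cP$ at the trivial character is $\C$, so $\fa$ localizes to zero there. At any other point $\varepsilon+1$ is a unit by hypothesis, so $\varepsilon-1$ localizes to zero.
\end{proof}

\section{The involution and its classical limit}\label{sec_involution}

By \eqref{eq_theta}, the operator $\theta/h$ is an involution of $V/\xi V$ when $h$ is invertible. By Lemma \ref{lem_reduction}, the issue is whether it is the identity. In this section we compute its limit at $q=-1$. The topological input is the following identity, which is proved in the Appendix.

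\begin{proposition}\label{prop_arcs}
For every $g\in\pi$ there are $w_g,w'_g\in\sk(M)$ such that $w_g^\circ=\tr((m-1)g)$, $(w'_g)^\circ=\tr(\delta l^{-1}g)$, and
\[
(q+q^{-1})\,\theta w_g-h\,w'_g\in\xi\,\sk(M).
\]
\end{proposition}

By (S1) we have $\xi^\circ=2-\tr(m)$ and $\theta^\circ=\tr((m-1)l)$. In particular, $(\sk(M)/\xi\sk(M))^\circ=\cP$.

\begin{proposition}\label{prop_limit}
Let $Q$ be an $R[\theta]$-module with no $h$-torsion on which $\theta^2=h^2$. Let $\phi:\sk(M)/\xi\sk(M)\to Q$ be an $R[\theta]$-linear map whose reduction $\phi^\circ:\cP\to Q^\circ$ is surjective. Then $\sigma=\theta/h$ is a well-defined involution of $Q$, and
\begin{enumerate}
\item $\sigma^\circ\phi^\circ(a)=\phi^\circ(\varepsilon a)$ for all $a\in\fa$;
\item $\sigma^\circ\phi^\circ(1)\in\phi^\circ(1+\fa)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary \ref{cor_parabolic}, $\theta^\circ$ is zero in $\cP$. Since $\phi^\circ$ is onto, $\theta Q\subset hQ$. So $\sigma$ is defined, and $\sigma^2=1$.

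(1) Proposition \ref{prop_arcs} gives $(q+q^{-1})\sigma\phi(w_g)=\phi(w'_g)$. Reducing modulo $h$ and using Corollary \ref{cor_parabolic}, we get the claim for $a=\tr((m-1)g)$. These elements span $\fa$ by Lemma \ref{lem_ideal}.

(2) Since $\theta^\circ=0$ in $\cP$, we can write $\theta\varnothing=\xi f+hv$ in $\sk(M)$. Then $\sigma\phi(\varnothing)=\phi(v)$, so we must show that $v^\circ$ takes the value $1$ at the trivial character.

Let $\langle\,\cdot\,\rangle:\sk(M)\to\sk(S^3)=R$ be the Kauffman bracket. Its reduction modulo $h$ is evaluation at the trivial character. The meridian bounds a disc outside $M$, so $\langle xf\rangle=-(q^2+q^{-2})\langle f\rangle$ and
\[
\langle\xi f\rangle=-q^{-2}(q+1)(q^3+1)\langle f\rangle\in h^2R .
\]
In $S^3$ the curves $c_{\pm1,1}$ are obtained from $y$ by opposite unit changes of framing. Thus $\langle c_{\pm1,1}\varnothing\rangle=\lambda^{\pm1}\langle y\varnothing\rangle$, where $\lambda$ is $-q^3$ or $-q^{-3}$. The relation $xy=qc_{1,1}+q^{-1}c_{-1,1}$ forces $\lambda=-q^{-3}$. Therefore
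\[
\langle\theta\varnothing\rangle=-q^{-2}(q+1)\langle y\varnothing\rangle=-\frac{h}{q(q-1)}\langle y\varnothing\rangle .
\]
Since $\langle y\varnothing\rangle^\circ=-2$, we conclude that $\langle v\rangle^\circ=1$.
\end{proof}

\begin{remark}
The signs can be tested on the trefoil, whose nontrivial parabolic character has $\chi(l)=-2$. Substituting $x=q+q^{-1}$ into Gelca's formulas, as recorded in \cite[\S2.6]{BS18}, shows that $\theta$ acts by $h$ on both generators of the skein module.
\end{remark}

\begin{corollary}\label{cor_sufficient}
Suppose that $K$ has no positive character and that $\sk(M)$ is finitely generated over $R[x]$. Then Conjecture \ref{conj_BS} holds for $K$ over $\C(q)$. If moreover $\sk(M)$ is free over $R[x]$, it holds at every $q\in\C^*$ with $q^4\ne1$.
\end{corollary}

\begin{proof}
Let $Q$ be the quotient of $\sk(M)/\xi\sk(M)$ by its $R$-torsion. This is a free module of finite rank over the principal ideal domain $R$, and Proposition \ref{prop_limit} applies to it. By (2) and (1), the operator $\sigma^\circ-1$ maps $Q^\circ$ into $\phi^\circ(\fa)$. By (1) and Corollary \ref{cor_parabolic}, it kills $\phi^\circ(\fa)$. So the idempotent $(1-\sigma)/2$ is nilpotent modulo $h$, and hence zero modulo $h$. Its image is a direct summand of $Q$ contained in $hQ$, so it vanishes. Thus $\theta=h$ on $Q$.

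Over $k=\C(q)$ this gives $(\theta-h)V\subset\xi V$, and we conclude by parts (3) and (1) of Lemma \ref{lem_reduction}. If $\sk(M)$ is free over $R[x]$, then $Q=\sk(M)/\xi\sk(M)$. In that case both hypotheses of Lemma \ref{lem_reduction}(1) hold for every $k$ with $q^4\neq1$.
\end{proof}

\section{Localization at a parabolic character}\label{sec_local}

To obtain an obstruction over $\C(q)$ from Proposition \ref{prop_limit}, we must know that a positive character is still visible after torsion has been removed from the skein module. This section is devoted to the following statement.

\begin{proposition}\label{prop_flat}
Let $\chi$ be a nontrivial parabolic character which is isolated in $\operatorname{Spec}\cP$, and let $\cO_\chi$ be the local ring of $\chr(M)$ at $\chi$. There is a homomorphism of $\sk(\T)$-modules $\sk(M)\to E$ such that
\begin{enumerate}
\item its reduction modulo $h$ is the localization map $H^+\to\cO_\chi$;
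\item $E$ is torsion-free over $R[x]$, and $E/\xi E$ has no $h$-torsion.
\end{enumerate}
\end{proposition}

\subsection{Heegaard splittings}
Choose a Heegaard splitting $M=C\cup_\Sigma W$ of genus $d\geq2$. Here $W$ is a handlebody, and $C$ is obtained from a collar of $\partial M$ by attaching $d-1$ one-handles. Thus $\pi_1(C)=\Z^2*F_{d-1}$. Put $\Lambda=\sk(\Sigma)$ and $L=\sk(W)$. Then $L$ is a left $\Lambda$-module, and $\sk(C)$ is a $(\sk(\T),\Lambda)$-bimodule.

The manifold $M$ is obtained from $\Sigma\times[0,1]$ by attaching $2$-handles on both sides and one $3$-handle. By (S2), the modules $L$, $\sk(C)$ and $\sk(M)$ are quotients of $\Lambda$, and the kernel for $M$ is the sum of the other two kernels. In other words,
\begin{equation}\label{eq_gluing}
\sk(M)=\sk(C)\otimes_\Lambda L .
\end{equation}

\begin{lemma}\label{lem_pairs}
The scheme $\Rep(\Z^2)$ is reduced, and the simultaneously diagonalizable pairs are dense in it. It is smooth of dimension $4$ at each pair $(U_1,U_2)$ with $U_1\neq\pm I$ and $\tr U_1\tr U_2\neq0$.
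\end{lemma}

\begin{proof}
The map $\SL_2\to\mathfrak{sl}_2$, $U\mapsto U-U^{-1}$, is obtained by adjoining the square root $\tr U$ of $4-\det(U-U^{-1})$. It is finite and flat, and \'etale where $\tr U\neq0$. The scheme $\Rep(\Z^2)$ is the preimage of the scheme of commuting pairs in $\mathfrak{sl}_2$. The latter is cut out by the $2\times2$ minors of a generic $2\times3$ matrix. So it is integral of dimension $4$, and smooth away from the origin. This proves the last assertion.

By flatness, $\cO(\Rep(\Z^2))$ is torsion-free over the coordinate ring of that variety. Hence it embeds in its localization at $(\tr U_1)^2(\tr U_2)^2((\tr U_1)^2-4)$. The corresponding open set is smooth and consists of simultaneously diagonalizable pairs.
\end{proof}

\begin{lemma}\label{lem_compression}
Let $P$ be the quotient of $\sk(C)$ by its $R$-torsion. Then $P^\circ=\cO(\chr(C))$.
\end{lemma}

\begin{proof}
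We must show that $v^\circ=0$ for every torsion element $v$. Filling the torus $\partial M\subset\partial C$ along the slope $lm^{-n}$ produces a handlebody. Its skein module is free, so $v$ maps to zero there. Hence $v^\circ$ vanishes at every representation $\rho$ of $\pi_1(C)$ such that $\rho(l)=\rho(m)^n$ for some $n\in\Z$.

The points $(\mu,\mu^n)$, with $\mu\in\C^*$ and $n\in\Z$, are Zariski dense in $(\C^*)^2$. By Lemma \ref{lem_pairs}, the representations above are therefore dense in the reduced scheme $\Rep(\Z^2)\times\SL_2^{d-1}$. So $v^\circ=0$.
\end{proof}

\subsection{Construction of the local module}

\begin{proof}[Proof of Proposition \ref{prop_flat}]
The groups $\pi_1(\Sigma)$, $\pi_1(W)$ and $\pi_1(C)$ surject onto $\pi$, so $\chi$ gives an irreducible character of each. Let $\Lambda^\circ_\chi$, $L^\circ_\chi$ and $P^\circ_\chi$ be the corresponding local rings. The last two are quotients of the first.

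\emph{Step 1: the commutative picture.} Let $\rho$ have character $\chi$. Then $\rho(m)\neq\pm I$, $\chi(m)=2$ and $\chi(l)=\pm2$. The three representation schemes are smooth at $\rho$, of dimensions $6d-3$, $3d$ and $3d+1$. For the surface this is in \cite{Gol84}, and for $C$ it follows from Lemma \ref{lem_pairs}. By Luna's slice theorem \cite{Lun73}, the irreducible representations form a principal $\mathrm{PGL}_2$-bundle over their image in the character scheme. So $\Lambda^\circ_\chi$, $L^\circ_\chi$ and $P^\circ_\chi$ are regular local rings, of dimensions $6d-6$, $3d-3$ and $3d-2$.

It follows that the kernel of $\Lambda^\circ_\chi\to L^\circ_\chi$ is generated by a regular sequence $f_1,\dots,f_{3d-3}$. By \eqref{eq_gluing} and Lemma \ref{lem_compression},
\[
\cO_\chi=P^\circ_\chi\otimes_{\Lambda^\circ_\chi}L^\circ_\chi=P^\circ_\chi/(f_1,\dots,f_{3d-3}).
\]
Since $\chi$ is isolated, $\cO_\chi/(\xi^\circ)$ is Artinian. So $f_1,\dots,f_{3d-3},\xi^\circ$ is a system of parameters of $P^\circ_\chi$, and hence a regular sequence. Computing $\Tor$ by the Koszul complex, we obtain
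\begin{equation}\label{eq_tor}
\Tor_1^{\Lambda^\circ_\chi}(P^\circ_\chi,L^\circ_\chi)=0,\qquad\text{and $\xi^\circ$ is a nonzerodivisor in $\cO_\chi$.}
\end{equation}

\emph{Step 2: lifting the localization.} Let $S=\{a\in\Lambda: a^\circ(\chi)\neq0\}$. Since $\Lambda^\circ$ is commutative, $(\operatorname{ad}a)^n=0$ on $\Lambda/h^n\Lambda$. That is,
\[
\sum_{j=0}^n(-1)^j\binom nj a^{n-j}ba^j=0\qquad\text{for all }a,b\in\Lambda/h^n\Lambda .
\]
This gives the left and right Ore conditions for $S$. It also shows that $ba=0$ implies $a^nb=0$, and that $ab=0$ implies $ba^n=0$. So $S$ is a two-sided denominator set in each $\Lambda/h^n\Lambda$, and localization at $S$ is exact. Put
\[
\tilde\Lambda=\varprojlim S^{-1}(\Lambda/h^n\Lambda),\quad
\tilde L=\varprojlim S^{-1}(L/h^nL),\quad
\tilde P=\varprojlim\,(P/h^nP)S^{-1}.
\]
Then $\tilde L$ is a left $\tilde\Lambda$-module and $\tilde P$ is a $(\sk(\T),\tilde\Lambda)$-bimodule.

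As $L$ has no $h$-torsion, the sequences
\[
0\to L/h^{n-1}L\xrightarrow{\ h\ }L/h^nL\to L^\circ\to0
\]
are exact. They remain exact after localization, and after passing to the limit because the transition maps are surjective. So $\tilde L$ has no $h$-torsion and $\tilde L^\circ=L^\circ_\chi$. The same argument applies to $\tilde\Lambda$ and $\tilde P$.

\emph{Step 3: the tensor product.} Let $E'=\tilde P\otimes_{\tilde\Lambda}\tilde L$. By \eqref{eq_gluing} there is a $\sk(\T)$-linear map $\sk(M)\to E'$, and it reduces to $H^+\to\cO_\chi$. Since $\tilde\Lambda$ and $\tilde L$ have no $h$-torsion, a free resolution of $\tilde L$ reduces modulo $h$ to a free resolution of $L^\circ_\chi$. Therefore
\[
\Tor_1^{\tilde\Lambda}(P^\circ_\chi,\tilde L)=\Tor_1^{\Lambda^\circ_\chi}(P^\circ_\chi,L^\circ_\chi)=0 .
\]
Tensoring $0\to\tilde P\xrightarrow{h}\tilde P\to P^\circ_\chi\to0$ with $\tilde L$ shows that $E'$ has no $h$-torsion. Put $E=E'/\bigcap_nh^nE'$. Then $E$ has no $h$-torsion, $\bigcap_nh^nE=0$, and $E^\circ=\cO_\chi$. This gives (1).

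Let $f\in R[x]$ and $v\in E$ be nonzero. To see that $fv\neq0$, we may divide by powers of $h$ and assume $f^\circ\neq0$ and $v^\circ\neq0$. In $\cO_\chi$ the polynomial $f^\circ$ is a unit times a power of $\xi^\circ$, so $f^\circ v^\circ\neq0$ by \eqref{eq_tor}. Finally, suppose that $hv=\xi w$ in $E$. Then $\xi^\circ w^\circ=0$, so $w=hw_1$ for some $w_1$, and $v=\xi w_1$. This proves (2).
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{thm_false}]
Let $\chi$ be an isolated positive character. Take $E$ as in Proposition \ref{prop_flat}, put $Q=E/\xi E$, and let $\phi$ be the induced map. Then $Q^\circ$ is the local ring of $\cP$ at the isolated point $\chi$, so it is a nonzero quotient of $\cP$. Together with \eqref{eq_theta}, this shows that Proposition \ref{prop_limit} applies.

Since $\chi$ is not the trivial character, $\phi^\circ(\fa)=Q^\circ$. Since $\varepsilon^2=1$ and $\varepsilon(\chi)=-1$, we have $\varepsilon=-1$ in the local ring $Q^\circ$. Hence
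\begin{equation}\label{eq_minus}
\sigma^\circ=-1 .
\end{equation}

By Lemma \ref{lem_reduction}(2), it is enough to show that $(\theta-h)\varnothing\notin\xi V+V_\tor$. Suppose the contrary, first for $k=\C(q)$. Clearing denominators gives
\[
a(\theta-h)\varnothing=\xi v+u\quad\text{in }\sk(M),
\]
where $0\neq a\in R$ and $u$ is an $R[x]$-torsion element. The image of $u$ in $E$ is zero, so $ah(\sigma-1)\phi(\varnothing)=0$ in $Q$. Cancel the largest power of $h$ dividing $ah$, and reduce modulo $h$. We get $(\sigma^\circ-1)\phi^\circ(1)=0$, which contradicts \eqref{eq_minus}.

The skein module and the operators $\xi,\theta$ are defined over $\mathbb Q(q)$. Torsion-free modules over a principal ideal domain are flat, so forming $V/V_\tor$ commutes with extension of the ground field. The condition $(\theta-h)\varnothing\in\xi V+V_\tor$ is therefore the same over all extensions of $\mathbb Q(q)$. So it also fails for $k=\C$ with $q$ transcendental.
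\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
The hypothesis implies that $\sk(M)$ is finitely generated over $R[x]$. So $\cP$ is finite dimensional, and every parabolic character is isolated. Now apply Theorem \ref{thm_false} and Corollary \ref{cor_sufficient}.
\end{proof}

\section{Torus knots}\label{sec_torus}

Let $2\le a<b$ be coprime, and choose integers $n,j$ with $bn-aj=1$. By \cite[Prop.~3.28]{BZ03}, the $(a,b)$ torus knot has
\[
\pi=\langle u,v\mid u^a=v^b\rangle,\qquad m=u^nv^{-j},\qquad l=v^bm^{-ab}.
\]

\begin{theorem}
Over $\C(q)$, Conjecture \ref{conj_BS} holds for the $(a,b)$ torus knot if and only if $a=2$.
\end{theorem}

\begin{proof}
The case $a=2$ is proved in \cite{BS16}. Let $a\geq3$. The quotient of $\pi$ by the central element $u^a$ is $\Z/a*\Z/b$, and the two factors are generated by $u^n$ and $v^{-j}$. With $\zeta=e^{2\pi i/a}$ and $\nu=e^{2\pi i/b}$, the matrices
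\[
U_1=\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix},\qquad
U_2=\begin{pmatrix}\nu&0\\2-\zeta\nu-(\zeta\nu)^{-1}&\nu^{-1}\end{pmatrix}
\]
have orders $a$ and $b$, because $\zeta,\nu\neq\pm1$. So there is a representation $\rho$ of $\pi$ with $u^n\mapsto U_1$, $v^{-j}\mapsto U_2$ and $u^a\mapsto I$. We have $\tr\rho(m)=\tr(U_1U_2)=2$, and $\rho(l)=\rho(m)^{-ab}$ is unipotent. Since $\tr U_1\neq2$, the character of $\rho$ is positive.

In any irreducible representation $u^a$ acts by $\pm I$, so $\tr(u^n)$ and $\tr(v^{-j})$ take finitely many values. The group $\pi$ is generated by $u^a$, $u^n$ and $v^{-j}$. Hence an irreducible character is determined by that sign, these two traces, and $\tr(m)$. So there are finitely many parabolic characters, and Theorem \ref{thm_false} applies.
\end{proof}

\section{Pretzel knots}\label{sec_pretzel}

In this section we give hyperbolic counterexamples. Recall that a knot is \emph{small} if its exterior contains no closed essential surface. A small knot has finitely many parabolic characters. Indeed, all peripheral traces are constant along an irreducible curve of parabolic characters, and an ideal point of such a curve yields a closed essential surface \cite[\S2.4]{CCG94}.

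\begin{theorem}
Let $a\geq3$ be odd and $n\neq0$. The $(a,-a,2n)$ pretzel knot is hyperbolic, and Conjecture \ref{conj_BS} fails for it over $\C(q)$.
\end{theorem}

\begin{proof}
Place the column of $2n$ crossings between the other two. The diagram then exhibits the knot as a symmetric union with one twist region, which is even, and with the $(2,a)$ torus knot as partial knot. By a theorem of Eisermann \cite[Thm.~3.3]{Lam00} (see also \cite[\S7]{BKN25}), the group of a symmetric union with even twist regions surjects onto the group of the partial knot, by a map which sends meridian to meridian and kills the longitude. The $(2,a)$ torus knot has an irreducible parabolic representation \cite{Ril72}. Its pullback has positive character.

Montesinos knots with three rational tangles are small \cite[Cor.~4]{Oer84}, so Theorem \ref{thm_false} applies. A small knot is not a satellite. Our knot is a nontrivial ribbon knot, so it is not a torus knot. It is therefore hyperbolic.
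\end{proof}

These knots have determinant $a^2$, so there are infinitely many of them. The first is the $(3,-3,2)$ pretzel knot $8_{20}$.

\begin{remark}
The computations reported in \cite[\S1.2]{CKKY26} find a positive character for $2553$ of the $2977$ prime knots with at most $12$ crossings, and infinitely many parabolic characters for only $93$ of the $2977$. This gives the count $2460$ in the introduction. None of our theorems depends on these data.
\end{remark}

\section{Two-bridge knots}\label{sec_twobridge}

\begin{proof}[Proof of Theorem \ref{thm_twobridge}]
L\^e \cite[\S5]{Le06} proved that the skein module of a two-bridge knot exterior is free of finite rank over $\C[q^{\pm1}][x]$. By Corollary \ref{cor_sufficient}, it remains to see that there is no positive character. This is due to Riley \cite{Ril72}, and we recall the argument.

We have $\pi=\langle m,m'\mid wm=m'w\rangle$, where $w$ is a word in the meridians $m,m'$. The longitude is $l=\tilde wwm^j$ for some $j\in\Z$, where $\tilde w$ is $w$ read backwards. Up to conjugation, an irreducible parabolic representation has the form
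\[
\rho(m)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\rho(m')=\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\]
Write $\rho(w)=(w_{ij})$. The relation forces $w_{11}=0$, so $w_{12}w_{21}=-1$. Interchanging the two diagonal entries is an anti-automorphism of $\SL_2$ which fixes $\rho(m)$ and $\rho(m')$, so it takes $\rho(w)$ to $\rho(\tilde w)$. Hence
\[
\rho(\tilde ww)=\begin{pmatrix}w_{22}&w_{12}\\w_{21}&0\end{pmatrix}\begin{pmatrix}0&w_{12}\\w_{21}&w_{22}\end{pmatrix}=\begin{pmatrix}-1&*\\0&-1\end{pmatrix},
\]
and $\tr\rho(l)=-2$.
\end{proof}

\section{Further remarks}\label{sec_remarks}

\subsection{Higher rank}
Let $H_n[\pi]$ be the algebra of equivariant matrix-valued functions on the $\SL_n(\C)$ representation scheme, and let $H_n^+[\pi]$ be the algebra of invariant functions. It is conjectured in \cite[\S8.1]{BS18} that $l\in H_n^+[\pi][m^{\pm1}]$ for all $n$. For $n=2$ this follows from Theorem \ref{thm_BH}. For $n\geq3$ a nonscalar matrix need not be regular, and the statement fails.

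\begin{proposition}
If $K$ is nontrivial and $n\geq3$, then $l\notin H_n^+[\pi][m^{\pm1}]$.
\end{proposition}

\begin{proof}
By \cite{KM04}, the group of the $+1$ surgery on $K$ has a representation $\rho$ into $\mathrm{SU}(2)$ with noncyclic image. After conjugation, $\rho(m)=\rho(l)^{-1}=\operatorname{diag}(\mu,\mu^{-1})$ with $\mu\neq\pm1$. Choose $c$ with $c^3=\mu$, put $\psi(g)=c^{\deg g}$, and consider the $\SL_n(\C)$ representation
\[
\rho_n=(\rho\otimes\psi)\oplus\psi^{-2}\oplus1^{\oplus(n-3)}.
\]
Then $\rho_n(m)=\operatorname{diag}(c^4,c^{-2},c^{-2},1,\dots,1)$ and $\rho_n(l)=\operatorname{diag}(\mu^{-1},\mu,1,\dots,1)$. Comparing the second and third entries shows that $\rho_n(l)$ is not a Laurent polynomial in $\rho_n(m)$.
\end{proof}

\subsection{The remaining cases}
Our results do not decide Conjecture \ref{conj_BS} at generic $q$ for two kinds of knots: those which have positive characters but no isolated one, and those which have no positive character but whose skein module is not known to be finitely generated over $R[x]$. Theorem \ref{thm_false} concerns the action given by the Dunkl embedding, and does not exclude other actions of $\SH_{q,t}$ on the same vector space. The generalized Jones polynomials of \cite{BS16} remain defined for the counterexamples, since the formula of \cite{BGS19} makes sense for every knot.

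\section{Appendix: Arcs on the torus}

Here we prove Proposition \ref{prop_arcs}. Write $\T=\mathbb R^2/\Z^2$, with $m=(1,0)$ and $l=(0,1)$. Identify a collar of $\partial M$ with $\T\times[0,1]$, so that $\partial M=\T\times\{1\}$ and $\sk(\T)$ acts by stacking on top.

The convention (S3) corresponds to the usual Kauffman relation for the standard orientation of $\mathbb R^2\times[0,1]$. Thus a crossing whose upper and lower strands have directions $u$ and $v$ equals $q^{\epsilon}$ times the oriented smoothing plus $q^{-\epsilon}$ times the other smoothing, where $\epsilon=\operatorname{sgn}\det(u,v)$. A right-handed full twist in the framing gives a factor $-q^3$.

\subsection{Framed arcs}
Let $p=(-\frac13,\frac13)$. Let $v\in p+\Z^2$ be such that the segment from $0$ to $v$ embeds in $\T$, and let $\varphi\in\mathbb R$ be an argument of the vector $v$. Define $\gamma(v,\varphi)$ to be the arc which rises vertically from $0\in\T\times\{0\}$ to height $\frac12$, follows the segment, and descends vertically to $p\in\T\times\{0\}$.

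We frame this arc by a horizontal vector field. Along the segment the field has argument $\varphi+\frac\pi2$. Along each vertical leg its argument changes linearly from $\frac\pi2$ at the bottom to $\varphi+\frac\pi2$ at the top. All these arcs have the same framed endpoints, and we regard them as elements of the relative skein module of the collar. Increasing $\varphi$ by $2\pi$ adds a right-handed full twist to each leg, so
\begin{equation}\label{eq_twist}
\gamma(v,\varphi+2\pi)=q^6\gamma(v,\varphi).
\end{equation}

\begin{lemma}\label{lem_product}
Let $u\in\Z^2$ be primitive. Suppose that $0<|\det(u,v)|<1$, or that $u=(1,0)$ and $v=(\frac23,\frac43)$. Then
\[
c_u\cdot\gamma(v,\varphi)=q^{\epsilon}\gamma(v+u,\varphi_+)+q^{-\epsilon}\gamma(v-u,\varphi_-),
\]
where $\epsilon=\operatorname{sgn}\det(u,v)$, and $\varphi_\pm$ is the argument of $v\pm u$ with $|\varphi_\pm-\varphi|<\pi$.
\end{lemma}

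\begin{proof}
In the first case, the strip between the lines of direction $u$ through $0$ and $v$ projects to an embedded annulus. Its core is $c_u$, which crosses the segment once. The two smoothings are isotopic inside the annulus to the segments ending at $v+u$ and $v-u$.

In the second case, represent $c_u$ by the circle with second coordinate $\frac23$, which again crosses the segment once. The two smoothings lift to graphs $\{(f(t),t):0\le t\le\frac43\}$. Such a graph embeds in $\T$ if and only if $f(t+1)-f(t)\notin\Z$ for $0\le t\le\frac13$. For the two smoothings this difference is $\frac32$ and $-\frac12$. For the segments ending at $v+u$ and $v-u$ it is $\frac54$ and $-\frac14$. So linear interpolation gives the required isotopies.

In both cases the arcs can be kept transverse to the direction $u$ during the isotopy. Their tangent vectors then stay in one open half-plane, which gives the stated framings.
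\end{proof}

\subsection{Proof of Proposition \ref{prop_arcs}}
Write $[a,b]=\gamma(p+(a,b),\varphi)$, with $\varphi$ chosen in $(-\frac\pi2,\frac{3\pi}2)$. Lemma \ref{lem_product} gives the following six relations; the value of $\det(u,v)$ is shown on the right.
\begin{align*}
z\,[0,0]&=q\,[1,1]+q^{-1}[-1,-1], & &2/3\\
y\,[0,0]&=q\,[0,1]+q^{-1}[0,-1], & &1/3\\
z\,[1,0]&=q^{-1}[2,1]+q^{-5}[0,-1], & -&1/3\\
y\,[1,0]&=q^{-1}[1,1]+q\,[1,-1], & -&2/3\\
x\,[0,-1]&=q^{5}[1,-1]+q\,[-1,-1], & -&2/3\\
x\,[1,1]&=q\,[2,1]+q^{-1}[0,1]. & &4/3
\end{align*}
The argument leaves the chosen interval exactly twice. In the third relation the direction turns clockwise past $-\frac\pi2$, from $(\frac23,\frac13)$ to $(-\frac13,-\frac23)$, and \eqref{eq_twist} contributes $q^{-6}$. In the fifth it turns counterclockwise past $\frac{3\pi}2$, from $(-\frac13,-\frac23)$ to $(\frac23,-\frac23)$, and \eqref{eq_twist} contributes $q^6$.

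Put
\[
w=q\,[1,0]-q^{-1}[0,0],\qquad w'=q\,[1,-1]-q^{-1}[-1,-1].
\]
The first four relations and the sixth give
\begin{align*}
\theta w&=q^2z[1,0]-y[1,0]-z[0,0]+q^{-2}y[0,0]\\
&=\xi\,[1,1]+2q^{-3}[0,-1]-q\,[1,-1]-q^{-1}[-1,-1].
\end{align*}
The fifth relation reads $(q+q^{-1})[0,-1]=q^5[1,-1]+q[-1,-1]-\xi[0,-1]$. Hence
\begin{equation}\label{eq_final}
(q+q^{-1})\,\theta w=h\,w'+\xi\big((q+q^{-1})[1,1]-2q^{-3}[0,-1]\big).
\end{equation}

Base $\pi$ at $0\in\T\times\{0\}$. Given $g\in\pi$, choose a framed arc $\Gamma$ outside the collar, running from $p$ to $0$, such that the loop $[0,0]\cup\Gamma$ represents $g$. Then $[a,b]\cup\Gamma$ is a framed knot representing $m^al^bg$, and its reduction modulo $h$ is $-\tr(m^al^bg)$. So $w_g=w\cup\Gamma$ and $w'_g=w'\cup\Gamma$ reduce to $\tr((m-1)g)$ and $\tr(\delta l^{-1}g)$. Closing up by $\Gamma$ commutes with the action of $\sk(\T)$, so \eqref{eq_final} completes the proof. \qed

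\end{document}
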